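\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\cwl}{X_*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wi}{\mathbf{i}}
\newcommand{\realt}{\mathfrak{t}_\R}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Specialthm}{Theorem}
\renewcommand{\theSpecialthm}{\Alph{Specialthm}}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title[Inclusion and the crystal structure on MV polytopes]{Inclusion determines the crystal structure on Mirkovi\'c-Vilonen polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

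\begin{abstract}
MV polytopes receive one crystal structure from Lusztig's canonical basis and another from the Mirkovi\'c-Vilonen cycles, through a construction of Braverman-Finkelberg-Gaitsgory. Kamnitzer proved that the two are equal. We give a short proof by counting. We show that the lowering operator coming from the canonical basis is the only injective map of the correct weight which sends every MV polytope to one containing it. The geometric operator sends every cycle to one containing it, and the theorem follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The crystal $B(\infty)$ of a complex semisimple Lie algebra $\mathfrak{g}^\vee$ can be built on sets of very different kinds. In the work of Kashiwara and Lusztig, the set is the canonical basis $\mathcal{B}$. In the work of Braverman-Finkelberg-Gaitsgory \cite{BFG}, which extends \cite{BrG}, it is the set $\MM$ of Mirkovi\'c-Vilonen cycles in the affine Grassmannian of the dual group $G$, taken up to translation.

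Anderson \cite{A} attached to each MV cycle its moment polytope. Kamnitzer \cite{K1} determined the set $\PP$ of polytopes obtained in this way, again up to translation, and constructed bijections
\begin{equation*}
\mathcal{B} \longleftrightarrow \PP \longleftrightarrow \MM .
\end{equation*}
The crystal structure which $\PP$ receives from the left is called the LBZ (Lusztig-Berenstein-Zelevinsky) structure, and the one it receives from the right is called the BFG structure. The purpose of this paper is to give a simpler proof of the main theorem of \cite{K2}.

\begin{Specialthm}[Theorem \ref{th:main}] \label{th:A}
The LBZ and BFG crystal structures on $\PP$ are equal.
\end{Specialthm}

We deduce it from the following elementary statement, which to our knowledge is new. Write $\PP(\mu_1,\mu_2)$ for the finite set of MV polytopes with lowest vertex $\mu_1$ and highest vertex $\mu_2$.

\begin{Specialthm}[Theorem \ref{th:rigid}] \label{th:B}
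An injective map $\varphi : \PP(\mu_1,\mu_2) \rightarrow \PP(\mu_1-\alpha_j^\vee,\mu_2)$ such that $P \subset \varphi(P)$ for all $P$ must be the LBZ operator $f_j$.
\end{Specialthm}

The reason is that $e_j \circ \varphi$ is a permutation of a finite set, along which certain numbers attached to the polytopes can only decrease. These numbers are therefore preserved, and this forces the permutation to be trivial.

The BFG operator $f_j$ is injective. It also enlarges every cycle, because a polynomial of degree $n$ is a limit of polynomials of degree $n+1$. A larger cycle has a larger moment polytope, so Theorem \ref{th:A} follows.

\subsection{Earlier work}

The proof in \cite{K2} treats one cycle at a time. It describes the LBZ operator by the vertices which it leaves in place, and expresses these vertices as generic values of valuation functions coming from the fundamental representations. It then shows that the functions attached to ``relative chamber weights'' are invariant under a root subgroup, and follows their generic values from the cycle to its relative factor and back. All of this is replaced here by one inclusion and one count. In particular, we never extract any information about the polytope from the relative factor of a cycle.

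We use no result of \cite{K2}. We rely on the bijections of \cite{K1}, without which Theorem \ref{th:A} cannot be stated, on Lusztig's formula for the crystal operators, and on the dimension formula for MV cycles. Section \ref{se:BFG} recalls the definition of the BFG operators, with the verifications included for completeness. The comparison itself consists of Theorem \ref{th:rigid} and section \ref{se:incl}.

The ingredients have precedents. The inclusion $Z \subset f_j \cdot Z$ is due to Baumann-Gaussent \cite[section 4]{BaG}, who showed that it characterizes $f_j \cdot Z$ among MV cycles of the same coweight. They also expressed the BFG operators through the action of a root subgroup, as we do. The corresponding characterization fails for a single polytope (Example \ref{eg:sl3}), which is why we count. Baumann \cite[section 3.3]{B} studied the inclusion order on MV polytopes of a fixed weight and related it to Lusztig data. The fact that a permutation of a finite poset which moves no element downwards is trivial appears in the same paper \cite[Lemma 2.1]{B}, where it serves to compare bases. Finally, a proof that $P \subset f_j \cdot P$ using preprojective algebras is contained in the work of Jiang-Sheng \cite{JS}.

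\section{Notation}

We follow the conventions of \cite{K1,K2}. Throughout, $G$ is a simply-connected semisimple algebraic group over $\C$, with a chosen maximal torus $T$ and a Borel subgroup containing it, whose unipotent radical is $N$. We write $\cwl$ for the coweight lattice and put $\realt = \cwl \otimes \R$. The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$, for $i \in I$, and $\psi_i : SL_2 \rightarrow G$ is the homomorphism attached to $\alpha_i$. The weight $\rho$ is defined by $\langle \alpha_i^\vee, \rho \rangle = 1$ for all $i$.

The Weyl group $W$ has identity $e$, simple reflections $s_i$, and longest element $w_0$, of length $m$. By a \textbf{reduced word} we mean a sequence $\wi = (i_1, \dots, i_m)$ with $w_0 = s_{i_1} \cdots s_{i_m}$. Given $\wi$, we put
\begin{equation*}
v_k = s_{i_1} \cdots s_{i_k}, \qquad \beta_k = v_{k-1} \cdot \alpha_{i_k}^\vee .
\end{equation*}
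Thus $v_0 = e$, $v_m = w_0$, and $\beta_1, \dots, \beta_m$ are the positive coroots. Every $j \in I$ is the first letter of some reduced word.

A crystal structure on a set consists of a weight function with values in $\cwl$ and operators $e_j, f_j$, for $j \in I$. These are related by the rule that $e_j \cdot b = b'$ exactly when $f_j \cdot b' = b$, with $e_j \cdot b = 0$ if there is no such $b'$. So the $f_j$ determine the $e_j$.

\section{Crystal structure via Lusztig data}

\subsection{MV polytopes}

A \textbf{pseudo-Weyl polytope} is a polytope $P \subset \realt$ for which there are coweights $\mu_w(P) \in P$, indexed by $w \in W$, such that
\begin{equation*}
P = \bigcap_{w \in W} \Big( \mu_w(P) + \sum_{i \in I} \R_{\ge 0} \, w \cdot \alpha_i^\vee \Big).
\end{equation*}
Since $\langle w \cdot \alpha_i^\vee, w \cdot \rho \rangle = 1$, we see that
\begin{equation} \label{eq:min}
\mu_w(P) \text{ is the only point of $P$ at which } \langle \, \cdot \, , w \cdot \rho \rangle \text{ is minimal.}
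\end{equation}
The pair $(\mu_e(P), \mu_{w_0}(P))$ is the \textbf{coweight} of $P$. For each reduced word $\wi$ there are $n_1, \dots, n_m \in \N$ with
\begin{equation} \label{eq:path}
\mu_{v_k}(P) - \mu_{v_{k-1}}(P) = n_k \beta_k
\end{equation}
(see \cite[section 2.3]{K1}). They form the $\wi$-\textbf{Lusztig datum} of $P$.

The \textbf{MV polytopes} are the pseudo-Weyl polytopes which satisfy the tropical Pl\"ucker relations of \cite[section 3]{K1}. The form of these relations plays no role here. Let $\PP(\mu_1,\mu_2)$ be the set of MV polytopes of coweight $(\mu_1,\mu_2)$, and let $\PP$ be the set of all MV polytopes modulo translation by $\cwl$. The weight of the class of $P$ is $\mu_e(P) - \mu_{w_0}(P)$.

\begin{Theorem}[{\cite[Theorems 7.1 and 7.2]{K1}}] \label{th:data}
For each reduced word $\wi$, the $\wi$-Lusztig datum is a bijection from $\PP$ to $\N^m$. There is a weight preserving bijection $\mathcal{B} \rightarrow \PP$ which identifies this map, for every $\wi$, with Lusztig's parametrization of $\mathcal{B}$ attached to $\wi$.
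\end{Theorem}

In particular $\PP(\mu_1,\mu_2)$ is finite, since $\sum n_k \beta_k = \mu_2 - \mu_1$ has finitely many solutions in $\N^m$.

\subsection{The LBZ operators}

Suppose that $i_1 = j$. In Lusztig's parametrization attached to $\wi$, the crystal operator $f_j$ of $\mathcal{B}$ adds $1$ to $n_1$. The operator $e_j$ subtracts $1$ from $n_1$ if $n_1 \ge 1$, and gives $0$ otherwise. Neither changes $n_2, \dots, n_m$ (\cite{L}, \cite[Proposition 3.6]{BZ}).

By Theorem \ref{th:data}, the same rule describes the \textbf{LBZ operators} on $\PP$. We lift them to actual polytopes by keeping the vertex $\mu_{w_0}$ fixed. Then $f_j$ maps $\PP(\mu_1,\mu_2)$ to $\PP(\mu_1-\alpha_j^\vee,\mu_2)$. Reading (\ref{eq:path}) from $k = m$ downwards, we find that if $e_j \cdot Q \ne 0$, then
\begin{equation} \label{eq:fixed}
\mu_{v_k}(e_j \cdot Q) = \mu_{v_k}(Q) \quad \text{for } 1 \le k \le m .
\end{equation}

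\subsection{Inclusion of polytopes}

\begin{Theorem} \label{th:rigid}
Let $j \in I$ and let $\varphi : \PP(\mu_1,\mu_2) \rightarrow \PP(\mu_1-\alpha_j^\vee,\mu_2)$ be an injective map with $P \subset \varphi(P)$ for all $P$. Then $\varphi(P) = f_j \cdot P$ for all $P$.
\end{Theorem}

\begin{proof}
Choose a reduced word $\wi$ with $i_1 = j$.

First we check that $e_j \cdot \varphi(P) \ne 0$. If the $\wi$-Lusztig datum of $\varphi(P)$ began with $0$, then $\mu_{s_j}(\varphi(P))$ would be $\mu_1 - \alpha_j^\vee$. But $\varphi(P)$ contains $\mu_1$, where $\langle \, \cdot \, , s_j \cdot \rho \rangle$ is smaller by $1$. This contradicts (\ref{eq:min}).

Hence $\sigma = e_j \circ \varphi$ is an injective map from the finite set $\PP(\mu_1,\mu_2)$ to itself, that is, a permutation. We must show that it is the identity.

Fix $1 \le k \le m$, and for any polytope $Q$ let $h(Q)$ be the minimum of $\langle \, \cdot \, , v_k \cdot \rho \rangle$ on $Q$. By (\ref{eq:min}), (\ref{eq:fixed}) and the inclusion $P \subset \varphi(P)$,
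\begin{equation*}
h(\sigma(P)) = h(\varphi(P)) \le h(P).
\end{equation*}
As $\sigma$ is a permutation, the two ends have the same sum over all $P \in \PP(\mu_1,\mu_2)$. So equality holds for every $P$. This means that $\mu_{v_k}(P)$ minimizes $\langle \, \cdot \, , v_k \cdot \rho \rangle$ on $\varphi(P)$. By (\ref{eq:min}) and (\ref{eq:fixed}) again,
\begin{equation*}
\mu_{v_k}(P) = \mu_{v_k}(\varphi(P)) = \mu_{v_k}(\sigma(P)).
\end{equation*}
This holds for $1 \le k \le m$, and both $P$ and $\sigma(P)$ have $\mu_{v_0} = \mu_1$. They therefore have the same coweight and the same $\wi$-Lusztig datum, so they are equal by Theorem \ref{th:data}.
\end{proof}

\begin{Example} \label{eg:sl3}
Injectivity cannot be dropped. Take $G = SL_3$ and write $a = \alpha_1^\vee$, $b = \alpha_2^\vee$. The set $\PP(0,a+b)$ consists of the triangles
\begin{equation*}
P = \conv(0,\, b,\, a+b), \qquad Q = \conv(0,\, a,\, a+b),
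\end{equation*}
and $\PP(-a,a+b)$ consists of the trapezoids
\begin{equation*}
P' = \conv(-a,\, 0,\, b-a,\, a+b), \qquad Q' = \conv(-a,\, a,\, b,\, a+b).
\end{equation*}
Both trapezoids contain $P$, but only $Q'$ contains $Q$. So an injective $\varphi$ has to send $Q$ to $Q'$, and then $P$ to $P'$. This is indeed $f_1$: for $\wi = (1,2,1)$, the Lusztig data of $P, Q, P', Q'$ are $(0,1,0)$, $(1,0,1)$, $(1,1,0)$, $(2,0,1)$.
\end{Example}

\section{Crystal structure via MV cycles}

\subsection{MV cycles}

Put $\oo = \C[[t]]$ and $\K = \C((t))$. The group $G(\K)$ acts on the right on the \textbf{affine Grassmannian} $\Gr = G(\oo) \backslash G(\K)$, and we write $[g]$ for the class of $g$. For $w \in W$, put $N_w = w N w^{-1}$. The orbits
\begin{equation*}
S_w^\mu = [t^\mu] \cdot N_w(\K), \qquad \mu \in \cwl,
\end{equation*}
are locally closed and partition $\Gr$. For each $w$, an irreducible subvariety of $\Gr$ meets exactly one of them in a dense subset.

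When it is non-empty, $S_e^{\mu_1} \cap S_{w_0}^{\mu_2}$ has pure dimension $\langle \mu_2 - \mu_1, \rho \rangle$ (\cite[Theorem 3.2]{MV}; see \cite{A} and \cite[section 3]{BaG} for this form). The closures of its irreducible components are the \textbf{MV cycles} of coweight $(\mu_1,\mu_2)$. A coweight $\nu$ translates MV cycles by $Z \mapsto Z \cdot t^\nu$, and $\MM$ is the set of translation classes. The \textbf{moment polytope} of $Z$ is
\begin{equation} \label{eq:Phi}
\Phi(Z) = \conv \{ \mu \in \cwl : [t^\mu] \in Z \}.
\end{equation}

\begin{Theorem}[{\cite[Lemma 2.3 and Theorem 3.1]{K1}}] \label{th:Phi}
The map $\Phi$ is a bijection from the set of MV cycles of coweight $(\mu_1,\mu_2)$ to $\PP(\mu_1,\mu_2)$.
\end{Theorem}

By (\ref{eq:Phi}), $\Phi$ commutes with translations and preserves inclusions.

\subsection{The BFG operators} \label{se:BFG}

We recall the construction of \cite[section 13]{BFG} (see also \cite[section 4.1]{BaG}). Fix $j \in I$ and put
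\begin{equation*}
y(p) = \psi_j \begin{pmatrix} 1 & 0 \\ p & 1 \end{pmatrix}, \qquad U = N \cap N_{s_j},
\end{equation*}
so that $N_{s_j} = U \rtimes y(\mathbb{G}_a)$. Every MV cycle has exactly one translate which meets $S_{s_j}^0$ densely, and we work with that translate.

Let $E = t^{-1}\C[t^{-1}]$. Let $E_n \subset E$ be the set of elements of degree $n$ in $t^{-1}$, with $E_0 = \{0\}$. It is irreducible of dimension $n$. The homomorphism $N_{s_j} \rightarrow \mathbb{G}_a$ induces a morphism
\begin{equation*}
q : S_{s_j}^0 \rightarrow E, \qquad [u \, y(p)] \mapsto \text{polar part of } p \qquad (u \in U(\K),\ p \in \K).
\end{equation*}
Once $p \in E$ is identified with $[y(p)]$, this is the projection to the affine Grassmannian of the rank one Levi subgroup attached to $j$. We have $q^{-1}(0) = [1] \cdot U(\K)$, and $q(L \cdot y(p)) = q(L) + p$ for $p \in E$. For $\nu \in \cwl$, put $F_\nu = q^{-1}(0) \cap S_{w_0}^\nu$.

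\begin{Lemma}[{cf.\ \cite{BFG,BaG}}] \label{th:coord}
The map $(R,p) \mapsto R \cdot y(p)$ is an isomorphism from $F_\nu \times E$ to $S_{s_j}^0 \cap S_{w_0}^\nu$. The preimage of $S_e^{-n\alpha_j^\vee}$ is $F_\nu \times E_n$.
\end{Lemma}

\begin{proof}
The group $y(\K)$ lies in both $N_{s_j}(\K)$ and $N_{w_0}(\K)$, so it preserves $S_{s_j}^0 \cap S_{w_0}^\nu$. The inverse map is $L \mapsto (L \cdot y(-q(L)), q(L))$.

As $y(\K)$ normalizes $U(\K) \subset N(\K)$, the points $R \cdot y(p)$ and $[y(p)]$ lie in the same $N(\K)$-orbit. For $p = 0$ this orbit is $S_e^0$. For $p \in E_n$ with $n \ge 1$ it is $S_e^{-n\alpha_j^\vee}$, because
\begin{equation*}
\begin{pmatrix} 1 & 0 \\ p & 1 \end{pmatrix} =
\begin{pmatrix} p^{-1} & -1 \\ 1 & 0 \end{pmatrix}
\begin{pmatrix} p & 1 \\ 0 & p^{-1} \end{pmatrix},
\end{equation*}
where the first factor is in $SL_2(\oo)$ and $p$ has valuation $-n$.
\end{proof}

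For an irreducible component $C$ of $F_\nu$ and $n \ge 0$, put
\begin{equation*}
Z(C,n) = \overline{C \cdot y(E_n)} .
\end{equation*}
By the lemma, these are the closures of the irreducible components of $S_e^{-n\alpha_j^\vee} \cap S_{s_j}^0 \cap S_{w_0}^\nu$. So every MV cycle which meets $S_{s_j}^0$ densely equals $Z(C,n)$ for a unique $(\nu,C,n)$. Conversely, $Z(C,n)$ is an MV cycle, of coweight $(-n\alpha_j^\vee,\nu)$, exactly when $\dim C + n = \langle \nu + n\alpha_j^\vee, \rho \rangle$. This condition does not depend on $n$.

Braverman-Finkelberg-Gaitsgory split such a cycle into two factors. The rank one factor is its image under $q$, which is the cycle with dense part $E_n$. The relative factor is the class of the fibres $C \cdot y(p)$ under the action of $y(\K)$. This class amounts to the component $C$, since the stabilizer $y(\oo)$ of $0 \in E$ is connected and so preserves each component of $F_\nu$. The \textbf{BFG operators} move the rank one factor by one step and keep the relative factor:
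\begin{equation} \label{eq:BFG}
f_j \cdot Z(C,n) = Z(C,n+1), \qquad
e_j \cdot Z(C,n) = \begin{cases} Z(C,n-1) & \text{if } n \ge 1, \\ 0 & \text{if } n = 0. \end{cases}
\end{equation}
They are extended to all MV cycles by translation. Thus $f_j$ is injective, and it takes coweight $(\mu_1,\mu_2)$ to coweight $(\mu_1-\alpha_j^\vee,\mu_2)$. The weight of a class in $\MM$ is $\mu_1 - \mu_2$.

\begin{Theorem} \label{th:main}
The bijection $\Phi : \MM \rightarrow \PP$ carries the BFG crystal structure to the LBZ crystal structure.
\end{Theorem}

\subsection{Inclusion of cycles} \label{se:incl}

\begin{Lemma}[\cite{BaG}] \label{th:incl}
Every MV cycle $Z$ is contained in $f_j \cdot Z$.
\end{Lemma}

\begin{proof}
After a translation, $Z = Z(C,n)$. Since $E_n \subset \overline{E_{n+1}}$, we have $Z(C,n) \subset Z(C,n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f_j$ be the BFG operator. By Theorem \ref{th:Phi}, $\varphi = \Phi \circ f_j \circ \Phi^{-1}$ is an injective map from $\PP(\mu_1,\mu_2)$ to $\PP(\mu_1-\alpha_j^\vee,\mu_2)$. By Lemma \ref{th:incl} and (\ref{eq:Phi}), it satisfies $P \subset \varphi(P)$. By Theorem \ref{th:rigid}, it is the LBZ operator.

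So $\Phi$ intertwines the operators $f_j$, and hence also the operators $e_j$. It preserves weights by Theorem \ref{th:Phi}.
\end{proof}

\end{document}
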